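\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\ga{\alpha}
\newcommand\gs{\sigma}
\newcommand\gL{\Lambda}
\newcommand\cW{\mathcal W}
\newcommand\cU{\mathcal U}
\newcommand\step[1]{\par\smallskip\noindent\emph{#1.}\ }

\title[The distribution of the number of maximal clades]
{The distribution of the number of maximal clades in random binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05; 05C05, 60F05, 60F10}

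\begin{document}

\begin{abstract}
We find the probability that a Yule--Harding tree, or a random binary search
tree, of size $n$ has exactly $k$ maximal clades, with relative error
$O(1/\log n)$ uniformly over all possible values of $k$. Below the mean it is a
Gaussian term plus a term with cubic decay, and we give an expansion to every
order. Above the mean it is governed by a Sturm--Liouville eigenvalue. As
consequences, we obtain the exact rate of convergence in the central limit
theorem of Drmota, Fuchs and Lee, and a moment formula that is uniform across
the transition at the second moment.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

By a \emph{phylogenetic tree} we mean a rooted tree in which every node is either
\emph{internal}, with a left and a right child, or \emph{external}, with no
children. Each external node determines a \emph{clade}, consisting of the
external nodes below its parent. The clades that are maximal under inclusion
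partition the external nodes. Durand, Blum and Fran\c cois \cite{DBF} used this
partition to model the groups formed by social animals.

In the Yule--Harding model, we start with one external node and, $n$ times, give
two children to a uniformly chosen external node. The internal nodes then form a
random binary search tree with $n$ nodes. Let $X_n$ be the number of maximal
clades, and let $m:=n+1$ be the number of external nodes. Every clade has at
least two elements, so $1\le X_n\le m/2$. Put
\[
 \ga:=\frac{1-e^{-2}}4 .
\]
Durand and Fran\c cois \cite{DF} showed that $\E X_n\sim\ga n$. The next theorem
is due to Drmota, Fuchs and Lee \cite{DFL}, with \eqref{oldmom} for even integers
$p$. Janson \cite{J} gave probabilistic proofs and established \eqref{oldmom} for
all real $p>2$.

\begin{theorem}[\cite{DFL,J}]\label{Told}
We have $\E X_n=\ga n+O(1)$, $\Var X_n\sim4\ga^2n\log n$,
\begin{equation}\label{oldclt}
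 \frac{X_n-\E X_n}{\sqrt{2\ga^2n\log n}}\overset{\mathrm d}{\longrightarrow}N(0,1),
\end{equation}
and, for every fixed $p>2$,
\begin{equation}\label{oldmom}
 \E|X_n-\E X_n|^p\sim\frac{2p}{p-2}\ga^pn^{p-1}.
\end{equation}
\end{theorem}

The normalization in \eqref{oldclt} uses only half the variance; Janson \cite{J}
traced the other half to rare large clades. Later work has treated the law of
large numbers for search trees with higher branching factor \cite{HJ}, and
uniformly random phylogenetic trees \cite{FLP}. We know of no published local
limit theorem, rate of convergence or large deviation asymptotics for $X_n$.

Our aim is to determine $\PP(X_n=k)$ for every $k$. Throughout, $n$ is large and
limits are as $n\to\infty$ unless we say otherwise. The letters $c,C$ stand for
positive constants that may change between occurrences, $\varphi$ and $\Phi$ are
the standard normal density and distribution function, and logarithms are
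principal.

To state the result below the mean, define
\begin{equation}\label{gamma}
 \lambda_k:=\ga\sum_{j=1}^\infty\PP(X_j=k-1)\quad(k\ge3),\qquad
 \gamma:=\frac52-\frac3{2\ga}+\frac1\ga\sum_{k=3}^\infty(\lambda_k-1).
\end{equation}
We shall see that $0<\lambda_k<\infty$ and that $\lambda_k\to1$ exponentially
fast. Let $L$ be the largest solution of $L=\log(2mL)+\gamma$, so that
$L=\log n+\log\log n+O(1)$, and put
\begin{equation}\label{scale}
 \gs:=\sqrt{2mL},\qquad x=x_k:=\frac{\ga m-k}{\ga\gs}.
\end{equation}
Note that $x$ is positive when $k$ is below $\ga m$. Define the real functions
\begin{equation}\label{gj}
 g_j(x):=\frac1{2\pi j!}\int_{-\infty}^\infty e^{\ii x\eta-\eta^2/2}
 \bigl(\eta^2\log(\ii\eta)\bigr)^j\dd\eta,\qquad j\ge0.
\end{equation}
Then $g_0=\varphi$, and $g_1(x)\sim2x^{-3}$ as $x\to+\infty$ (Lemma \ref{Lg}).

For the result above the mean, let $w(z,u)$ be the solution of
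\begin{equation}\label{ode}
 w''+uq(z)w=0,\quad w(0,u)=1,\quad w'(0,u)=0,\qquad q(z):=\frac{1+z}{1-z},
\end{equation}
where primes denote derivatives in $z$. For $t>0$, let $e^{\gL(t)}$ be the least
$u>0$ with $w(e^{-t},u)=0$, and put
\begin{equation}\label{I}
 I(\beta):=\sup_{t>0}\bigl(\beta\gL(t)-t\bigr),\qquad \ga\le\beta\le\tfrac12 .
\end{equation}
This function is analytic with $I''>0$ on $(\ga,\frac12)$, see Section
\ref{Supper}. Finally, let $\omega_d:=\sqrt{2\pi d}\,(d/e)^d/d!=1+O(1/d)$.

\begin{theorem}\label{Tmain}
The following estimates hold uniformly in $k$.
\begin{enumerate}
\item[(i)] $\PP(X_n=1)=2/n$ and $\PP(X_n=2)=8n^{-2}\log n+O(n^{-2})$.
\item[(ii)] If $3\le k\le\ga m$, then
\begin{equation}\label{left}
 \PP(X_n=k)=\frac1{\ga\gs}\Bigl(\varphi(x)+\frac{\lambda_kg_1(x)}L\Bigr)
 \Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).
\end{equation}
\item[(iii)] If $\ga m<k<m/2$ and $\beta_*:=\max(k,\ga m+\gs)/m$, then
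\begin{equation}\label{right}
 \PP(X_n=k)=\omega_{m-2k}\sqrt{\frac{I''(\beta_*)}{2\pi m}}\;e^{-mI(k/m)}
 \Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).
\end{equation}
\item[(iv)] If $k=m/2$, then $\PP(X_n=k)=2(2/\pi)^m\bigl(1+O(3^{-m})\bigr)$.
\end{enumerate}
\end{theorem}

Part (i) is elementary, and (iv) is the classical estimate of the probability
that a permutation is alternating; we include them to cover the whole support.
A less precise form of (ii) is that, uniformly for $3\le k\le\ga m$,
\begin{equation}\label{simple}
 \PP(X_n=k)\sim\frac{\varphi(x)}{\ga\gs}
 +\frac{4\ga^2\lambda_km}{(\ga m-k+\ga\gs)^3}.
\end{equation}
The second term takes over at $x^2=2\log L+3\log\log L+O(1)$. It agrees with the
picture in \cite{J}: the expected number of clades with $i$ elements is about
$4m/i^3$, and such a clade lowers $X_n$ by about $\ga i$. (We do not use this
heuristic in the proofs.)

Part (ii) is the first case of a complete expansion.

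\begin{theorem}\label{Texp}
For every fixed integer $J\ge2$, uniformly for $3\le k\le m/2$,
\begin{equation}\label{exp}
 \ga\gs\PP(X_n=k)=\varphi(x)+\frac{\lambda_kg_1(x)}L
 +\sum_{j=2}^{J-1}\frac{g_j(x)}{L^j}+O\Bigl(\frac1{L^J(1+|x|)^3}\Bigr).
\end{equation}
For $k\le\ga m$, the relative error in \eqref{exp} is $O(L^{1-J})$.
\end{theorem}

This gives the exact rate in \eqref{oldclt}, and also the best rate attainable
with any centering and scaling. Let $G(x):=\int_{-\infty}^xg_1(y)\dd y$.

\begin{theorem}\label{Trate}
We have
\begin{equation}\label{rate1}
 \sup_y\Bigl|\PP\Bigl(\frac{X_n-\E X_n}{\sqrt{2\ga^2n\log n}}\le y\Bigr)-\Phi(y)\Bigr|
 =\frac{\log\log n}{\sqrt{8\pi e}\,\log n}+O\Bigl(\frac1{\log n}\Bigr)
\end{equation}
and
\begin{equation}\label{rate2}
 \inf_{\nu\in\mathbb R,\,s>0}\,\sup_y
 \Bigl|\PP\Bigl(\frac{X_n-\nu}s\le y\Bigr)-\Phi(y)\Bigr|\sim\frac{c_*}{\log n},
\end{equation}
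where $c_*:=\min_{a_0,a_1\in\mathbb R}\sup_x|G(x)-(a_0+a_1x)\varphi(x)|>0$.
\end{theorem}

We also obtain the entire lower tail, and one formula for all absolute moments.

\begin{theorem}\label{Tmom}
\textup{(i)} Uniformly for $1\le k\le\ga m$,
\begin{equation}\label{tail}
 \PP(X_n\le k)\sim\Phi(-x)+\frac1{L(1+x)^2}.
\end{equation}

\textup{(ii)} Let $Z\sim N(0,1)$. Uniformly for $p$ in any compact subset of
$(0,\infty)$,
\begin{equation}\label{mom}
 \E|X_n-\E X_n|^p\sim(\ga\gs)^p\Bigl(\E|Z|^p+\frac2L\int_1^{m/\gs}y^{p-3}\dd y\Bigr)
 +2\ga^pm^{p-1}.
\end{equation}
\end{theorem}

For fixed $p\ge2$, \eqref{mom} reduces to the variance and moment asymptotics in
Theorem \ref{Told}. For $p=2+h/\log n$ with $h$ fixed, it gives
\[
 \frac{\E|X_n-\E X_n|^p}{(2\ga^2n\log n)^{p/2}}\to1+\frac{2(e^{h/2}-1)}h .
\]
The limit increases from $1$ to $\infty$ as $h$ runs through the real line. The
factor $2$ in the variance is its value at $h=0$.

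Our starting point is the Riccati equation for the generating function. This
equation, its solution by Whittaker functions and the logarithmic behaviour of
its dominant singularity are due to \cite{DFL}; see \cite{FGM} for an earlier use
of linearized Riccati equations for binary search trees. We extract coefficients
first in the variable that marks clades. This produces essentially the $k$th
power of an eigenvalue, and a variational inequality controls the other
eigenvalues for all $|z|\le1$. We then integrate partly along a branch cut, as
Ercolani, Jansen and Ueltschi \cite{EJU} did for sums of independent variables.
For such sums, approximations by a Gaussian term plus one big jump are well
known, see \cite{Nagaev} and, for tail index $2$, \cite{BBY}. The two rates in
Theorem \ref{Trate} also have analogues there, see \cite{KK,BG}. These results do
not apply directly to $X_n$, and we do not use them.

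Sections \ref{Sgf} and \ref{Szero} contain the analytic preparations, with one
calculation deferred to Section \ref{Slocal}. We prove the new theorems in
Sections \ref{Slower}--\ref{Smom}. From Theorem \ref{Told} we use only the
estimate of the mean.

\section{Generating functions}\label{Sgf}

We have $X_1=1$. For $n\ge2$, the number of internal nodes in the left subtree of
the root is uniform on $\{0,\dots,n-1\}$, and given this number the two subtrees
are independent Yule--Harding trees. If the number is $0$ or $n-1$, then the root
has an external child and $X_n=1$. Otherwise, the maximal clades are those of the
two subtrees. Hence
\begin{equation}\label{rec}
 n\E u^{X_n}=2u+\sum_{j=1}^{n-2}\E u^{X_j}\E u^{X_{n-1-j}},\qquad n\ge2.
\end{equation}
In particular $\PP(X_n=1)=2/n$ for $n\ge2$, and
\[
 \PP(X_n=2)=\frac1n\sum_{j=1}^{n-2}\frac4{j(n-1-j)}+O(n^{-2})
 =\frac{8\log n}{n^2}+O(n^{-2}).
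\]
This proves Theorem \ref{Tmain}(i).

Let $A(z,u):=\sum_{n\ge1}\E u^{X_n}z^n$ for $|z|<1$ and $|u|\le1$. By
\eqref{rec}, $A'=A^2+uq$. Therefore $\exp(-\int_0^zA)$ solves \eqref{ode}, and
\begin{equation}\label{logw}
 A=-\frac{w'}w,\qquad -\log w(z,u)=\sum_{m\ge2}\E u^{X_{m-1}}\frac{z^m}m .
\end{equation}
The function $w$ is analytic on $(\mathbb C\setminus[1,\infty))\times\mathbb C$,
and $w(z,0)=1$. Thus
\[
 S_k(t):=-k[u^k]\log w(e^{-t},u)
\]
is analytic wherever $e^{-t}\notin[1,\infty)$, and \eqref{logw} gives, for any
$t_0>0$,
\begin{equation}\label{cauchy}
 \PP(X_n=k)=\frac m{2\pi\ii k}\int_{t_0-\ii\pi}^{t_0+\ii\pi}S_k(t)e^{mt}\dd t .
\end{equation}

We estimate $S_k$ by residues. If $F$ is entire, $F(0)=1$, and $F$ has the zeros
$u_i$ in $|u|<R$ and none on $|u|=R$, then
\begin{equation}\label{res}
 -k[u^k]\log F(u)=\sum_iu_i^{-k}
 -\frac1{2\pi\ii}\oint_{|u|=R}\frac{F'(u)}{F(u)}u^{-k}\dd u .
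\end{equation}
The last term is at most $R^{1-k}\max_{|u|=R}|F'/F|$ in absolute value.

Differentiating \eqref{ode} in $u$ shows that
$(w\,\partial_uw'-w'\,\partial_uw)'=-qw^2$. Hence
\begin{equation}\label{green}
 w'\,\partial_uw-w\,\partial_uw'=\int_0^zq(s)w(s,u)^2\dd s,\qquad0\le z<1 .
\end{equation}
We also need the form of $w$ near its singularity.

\begin{lemma}\label{Lfrob}
There are entire functions $a(u)$, $b(u)$, $\chi_1(y,u)=1-uy+O(y^2)$ and
$\chi_2(y,u)=1+O(y^2)$, real for real arguments, such that for
$y\notin(-\infty,0]$,
\begin{equation}\label{frob}
 w(1-y,u)=a(u)\,y\chi_1+b(u)\bigl(\chi_2-2u\chi_1\,y\log y\bigr).
\end{equation}
Moreover, $a(0)=0$, $b(0)=1$, $a(1)=e$, $b(1)=0$ and $b'(1)=-e\ga$.
\end{lemma}

\begin{proof}
In the variable $y=1-z$, the equation is $y\,\partial_y^2w+u(2-y)w=0$. It has the
solutions $w_1=\sum_{j\ge0}\phi_jy^j$ and
$w_2=\sum_{j\ge0}\psi_jy^j-2uw_1\log y$, where $\phi_0=\psi_1=0$,
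$\phi_1=\psi_0=1$ and, for $j\ge1$,
\begin{align*}
 j(j+1)\phi_{j+1}&=u(\phi_{j-1}-2\phi_j),\\
 j(j+1)\psi_{j+1}&=u\bigl(\psi_{j-1}-2\psi_j+2(2j+1)\phi_{j+1}\bigr).
\end{align*}
By induction, these coefficients are real polynomials in $u$ that decay faster
than any exponential in $j$, locally uniformly in $u$. So $\chi_1:=w_1/y$ and
$\chi_2:=\sum_j\psi_jy^j$ are entire. The Wronskian
$w_2\partial_yw_1-w_1\partial_yw_2$ is constant and tends to $1$ as $y\to0$.
The initial conditions at $y=1$ therefore give \eqref{frob} with
$a=-\partial_yw_2(1,u)$ and $b=\partial_yw_1(1,u)$.

The values at $u=0$ and $u=1$ follow from $w(z,0)=1$ and $w(z,1)=(1-z)e^z$.
Finally, take $u=1$ and let $z\uparrow1$ in \eqref{green}. By \eqref{frob},
$w\,\partial_uw'\to0$ and $\partial_uw\to b'(1)$, so
$-eb'(1)=\int_0^1(1-s^2)e^{2s}\dd s=e^2\ga$.
\end{proof}

\section{The smallest zero}\label{Szero}

A change of scale allows us to include $z=0$. Let $W$ solve
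\begin{equation}\label{SL}
 W''(s)+v\,q(zs)W(s)=0,\qquad W(0)=1,\quad W'(0)=0,
\end{equation}
and put $D(z,v):=W(1)$. Then $D$ is analytic on
$(\mathbb C\setminus[1,\infty))\times\mathbb C$, and $w(z,u)=D(z,uz^2)$. By Lemma
\ref{Lfrob}, $D$ is continuous on $\{|z|\le1\}\times\mathbb C$ if we set
$D(1,v):=b(v)$. We have
\begin{equation}\label{Tk}
 S_k(t)=e^{-2kt}T_k(e^{-t}),\qquad\text{where }T_k(z):=-k[v^k]\log D(z,v).
\end{equation}

For $z=r\in[0,1)$, the zeros of $D(r,\cdot)$ are the eigenvalues of the regular
Sturm--Liouville problem \eqref{SL} with $W(1)=0$. The least eigenvalue $v(r)$ is
positive and has an eigenfunction $f_r$ that is positive on $[0,1)$, see
\cite[Chapter 8]{CL}. For $r=1$ we put $v(1):=1$ and $f_1(s):=(1-s)e^s$, which
satisfy the same equation and boundary conditions.

\begin{lemma}\label{Lzero}
Let $0\le r\le1$. Then $v(r)$ is a simple zero of $D(r,\cdot)$. If $|z|=r$ and
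$D(z,v)=0$, then $|v|>v(r)$ unless $(z,v)=(r,v(r))$.
\end{lemma}

\begin{proof}
Simplicity follows from \eqref{green} for $0<r<1$, from $D(0,v)=\cos\sqrt v$ for
$r=0$, and from $b'(1)\ne0$ for $r=1$.

Write $f=f_r$, and note that $f'(0)=f(1)=0$ and $f'(1)<0$. For any complex
$W\in C^1[0,1]$ with $W(1)=0$, we have Picone's identity
\[
 |W'|^2-v(r)q(rs)|W|^2=|W'-Wf'/f|^2+\bigl(|W|^2f'/f\bigr)' .
\]
The function $|W|^2f'/f$ vanishes at both endpoints. Hence
\begin{equation}\label{ray}
 v(r)\int_0^1q(rs)|W|^2\dd s\le\int_0^1|W'|^2\dd s,
\end{equation}
with equality for $W=f$.

Suppose that $D(z,v)=0$, and let $W$ solve \eqref{SL}. Then $W\in C^1[0,1]$; for
$z=1$ this follows from \eqref{frob}, since $b(v)=0$. Multiplying \eqref{SL} by
$\overline W$ and integrating, we obtain
\[
 \int_0^1|W'|^2=v\int_0^1q(zs)|W|^2\le|v|\int_0^1q(rs)|W|^2
 \le\frac{|v|}{v(r)}\int_0^1|W'|^2 .
\]
If $z\ne r$, then $|q(zs)|<q(rs)$ for $0<s<1$, so $|v|>v(r)$. If $z=r$, then the
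first equality shows that $v>0$, so $v\ge v(r)$.
\end{proof}

By Lemma \ref{Lzero} and Rouch\'e's theorem, $D(z,\cdot)$ has a unique zero $v(z)$
of least modulus for all $z$ in a neighbourhood of $[0,1]$ in the closed unit
disc. This zero is simple, continuous in $z$, and analytic near $[0,1)$. Put
$\ell(z):=-\log v(z)$. The function $\gL$ in Section \ref{S1} is then
\begin{equation}\label{Lell}
 \gL(t)=2t-\ell(e^{-t}),
\end{equation}
and we use this formula also for complex $t$. Let $V(t):=-\gL''(t)$.

\begin{lemma}\label{Lconv}
We have $V(t)>0$ for all $t>0$, and $\ell'(0)>0$.
\end{lemma}

\begin{proof}
Fix $r_0\in[0,1)$ and let
$F(r):=\int_0^1q(rs)f_{r_0}^2\dd s\big/\int_0^1(f_{r_0}')^2\dd s$. By \eqref{ray},
$\ell(r)\ge\log F(r)$ for $0\le r<1$, with equality at $r_0$. All Taylor
coefficients of $F$ are positive. So the second derivative of $\log F(e^{-t})$ is
the variance of a nondegenerate distribution, and is positive. If
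$r_0=e^{-t_0}$, then $\ell(e^{-t})-\log F(e^{-t})$ has a minimum at $t_0$, whence
$V(t_0)>0$. If $r_0=0$, we get $\ell'(0)\ge F'(0)/F(0)>0$.
\end{proof}

The behaviour at $t=0$ is described by the next lemma. Its proof uses only
Section \ref{Sgf} and Lemma \ref{Lzero}, and is given in Section \ref{Slocal}.

\begin{lemma}\label{Llocal}
There are $\delta_0\in(0,e^{-1})$ and $\rho<1$ with the following properties. The
functions $\gL$ and $S_k$ are analytic in the disc $|t|<\delta_0$ slit along
$(-\delta_0,0]$, and continuous up to each side of the slit. There,
\begin{gather}
 \gL(t)=\ga^{-1}\bigl(t+2t^2\log t-\gamma t^2\bigr)+O\bigl(|t|^3\log^2|t|\bigr),
 \label{Lexp}\\
 R_k(t):=S_k(t)-e^{-k\gL(t)}=O(\rho^k).\label{Rk}
\end{gather}
For $k\ge3$, we have $0<\lambda_k=1+O(\rho^k)$ and, for $0<s<\delta_0$,
\begin{equation}\label{jump}
 \Im R_k(-s+\ii0)=-\frac{2\pi k}\ga(\lambda_k-1)s^2+O\bigl(\rho^ks^3\log^3(1/s)\bigr).
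\end{equation}
\end{lemma}

Applying Cauchy's estimates to the error term in \eqref{Lexp}, on discs of radius
$|t|/2$, we find that for small $t\ne0$ with $\Re t\ge0$,
\begin{equation}\label{der}
 \gL'(t)=\frac{1+4t\log t}\ga+O(|t|),\quad
 \gL''(t)=\frac4\ga\log t+O(1),\quad \gL'''(t)=O\Bigl(\frac1{|t|}\Bigr).
\end{equation}

We now collect the estimates needed on vertical lines. For $t>0$, write
$r:=e^{-t}$ and
\begin{equation}\label{Delta}
\begin{split}
 \Delta(\theta)&:=\gL(t+\ii\theta)-\gL(t)-\ii\theta\gL'(t)\\
 &\phantom:=-\theta^2\int_0^1(1-s)\gL''(t+\ii s\theta)\dd s .
\end{split}
\end{equation}
If $r$ is small, then \eqref{Lell} and the Taylor series of $\ell$ give
\begin{equation}\label{poi}
 \Delta(\theta)=r\ell'(r)\bigl(1-e^{-\ii\theta}-\ii\theta\bigr)+O(r^2\theta^2),
 \qquad|\theta|\le\pi .
\end{equation}

\begin{lemma}\label{Lline}
Fix a sufficiently small $\delta>0$, and let $\theta_t:=\min(\pi,\delta e^t)$.
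There are $\rho<1$ and $\delta_1>0$ such that the following hold uniformly for
$k\ge1$, real $t$ and $|\theta|\le\pi$.
\begin{enumerate}
\item[(i)] If $t>0$, then
\[
 S_k(t+\ii\theta)=\mathbf1\{|\theta|\le\theta_t\}\,e^{-k\gL(t+\ii\theta)}
 +O\bigl(\rho^ke^{-k\gL(t)}\bigr).
\]
\item[(ii)] If $|t|\le\delta_1$, then
$S_k(t+\ii\theta)=\mathbf1\{|\theta|\le\delta\}\,e^{-k\gL(t+\ii\theta)}+O(\rho^k)$.
\item[(iii)] If $t>0$ and $|\theta|\le\theta_t$, then
$\Re\Delta(\theta)\ge cr\theta^2$ and $|\gL'''(t+\ii\theta)|\le Cr(1+1/t)$.
Moreover, $cr\le V(t)\le Cr\log(2+1/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For $r_0\in[0,1]$, choose $R>v(r_0)$ such that $D(r_0,\cdot)$ has no other
zero in $|v|\le R$. By \eqref{res}, for some $\rho<1$ and all $z$ near $r_0$ in
the closed unit disc,
\[
 T_k(z)=v(z)^{-k}+O\bigl(\rho^kv(|z|)^{-k}\bigr).
\]
Finitely many such neighbourhoods cover $[0,1]$. If $\delta$ is small, they
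contain all $z=re^{-\ii\theta}$ with $r\le1$ and $r|\theta|\le\delta$. The points
with $r\le1$, $|\theta|\le\pi$ and $r|\theta|\ge\delta$ form a compact set
disjoint from $[0,1]$. On this set, $D(z,v)\ne0$ for $|v|\le v(|z|)$ by Lemma
\ref{Lzero}. By compactness, the same holds for $|v|\le v(|z|)/\rho$ if $\rho<1$
is close to $1$. Then \eqref{res} gives $T_k(z)=O(\rho^kv(|z|)^{-k})$. Now use
\eqref{Tk} and \eqref{Lell}.

(ii). For $|\theta|\le\delta$, this is \eqref{Rk}. For
$\delta\le|\theta|\le\pi$, Lemma \ref{Lzero} shows that $w(e^{-\ii\theta},u)\ne0$
when $|u|\le1$. By compactness, $w(e^{-t-\ii\theta},u)\ne0$ when $|t|\le\delta_1$
and $|u|\le1/\rho$, for suitable $\delta_1$ and $\rho$. Apply \eqref{res}.

(iii). For $t\ge t_2$, with $t_2$ a large constant, the bounds follow from
\eqref{Lell}, \eqref{poi} and $\ell'(0)>0$. For $t\le t_2$, we have
$|\theta|\le\delta e^{t_2}$, which is as small as we wish. If $t\le t_1$, with
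$t_1$ a small constant, use \eqref{der} and \eqref{Delta}. If $t_1\le t\le t_2$,
use \eqref{Delta}, Lemma \ref{Lconv} and compactness.
\end{proof}

From now on, $\rho<1$ is a constant for which both Lemmas \ref{Llocal} and
\ref{Lline} hold.

\section{The centre and the lower tail}\label{Slower}

For real $x_0$, let $\Gamma$ be the line $\zeta=-x_0+\ii\eta$, directed upwards.
If $x_0>0$, we interrupt it at the real axis by a loop $\Gamma_0$, which runs from
$-x_0$ to $0$ along the lower side of the axis and returns along the upper side.
If $F(\bar\zeta)=\overline{F(\zeta)}$, then
\begin{equation}\label{loop}
 \frac1{2\pi\ii}\int_{\Gamma_0}F(\zeta)\dd\zeta
 =-\frac1\pi\int_0^{x_0}\Im F(-\xi+\ii0)\dd\xi .
\end{equation}
By Cauchy's theorem, \eqref{gj} may be written, for any $x_0$, as
\begin{equation}\label{gj2}
 g_j(x)=\frac1{2\pi\ii\,j!}\int_\Gamma e^{x\zeta+\zeta^2/2}
 (-\zeta^2\log\zeta)^j\dd\zeta .
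\end{equation}
On $\Gamma_0$ we shall use the following bound, valid for $x\ge0$ and fixed
$i,l\ge0$, which holds because $\xi^2\le x\xi$:
\begin{equation}\label{basic}
 \int_0^x\xi^i(1+\xi)^le^{-x\xi+\xi^2/2}\dd\xi
 \le\int_0^x\xi^i(1+\xi)^le^{-x\xi/2}\dd\xi=O\bigl((1+x)^{-i-1}\bigr).
\end{equation}

\begin{lemma}\label{Lg}
For each $j$, both $g_j(x)$ and $g_j'(x)$ are $O((1+|x|)^{-3})$. Furthermore,
$g_1(x)=O(e^{-x^2/4})$ for $x\le0$, and $g_1(x)=2x^{-3}+O(x^{-5})$ for $x\ge1$.
\end{lemma}

\begin{proof}
Take $x_0=x$ in \eqref{gj2}. On the vertical line,
$|e^{x\zeta+\zeta^2/2}|=e^{-(x^2+\eta^2)/2}$, so this part contributes
$O(e^{-x^2/4})$. On $\Gamma_0$, the imaginary part of $(-\zeta^2\log\zeta)^j$ is
$O(\xi^2(1+\xi)^{3j})$, and the bound on $g_j$ follows from \eqref{loop} and
\eqref{basic}. For $g_j'$, the integrand has an extra factor $\zeta$, and the same
argument applies. For $j=1$ and $x\ge1$, the loop contributes exactly
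$\int_0^x\xi^2e^{-x\xi+\xi^2/2}\dd\xi$. This is $2x^{-3}+O(x^{-5})$, by
$0\le e^{\xi^2/2}-1\le\xi^2e^{\xi^2/2}$ and \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texp}]
Call a quantity \emph{negligible} if it is $O(L^{-J}(1+|x|)^{-3})$. Since
$|x|\le2m/\gs$, anything that is $O(m^{-2})$ is negligible. Put
\[
 M:=L^{1/4},\qquad x_0:=\max\bigl(-M,\min(x,M)\bigr),\qquad
 \kappa:=\frac k{\ga m}=1-\frac{x\gs}m .
\]
Then $xx_0\ge x_0^2$ and $xx_0\ge|x|-1$. We have $\kappa^{-1}\le m$, and if
$\kappa<1/2$, then $x>m/(2\gs)$ and $x_0=M$.

Put $t=\zeta/\gs$ in \eqref{cauchy} and move the contour to $\Gamma$. The
horizontal sides cancel by periodicity, and we get
\begin{equation}\label{start}
 \ga\gs\PP(X_n=k)=\frac1{2\pi\ii\kappa}\int_{\Gamma,\ |\eta|\le\pi\gs}
 S_k(\zeta/\gs)\,e^{m\zeta/\gs}\dd\zeta .
\end{equation}
Write $h(\zeta):=m\zeta/\gs-k\gL(\zeta/\gs)=x\zeta+\kappa H(\zeta)$. By
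\eqref{Lexp} and the identity $2\log\gs+\gamma=L$,
\begin{equation}\label{H}
 H(\zeta)=\frac{\zeta^2}2-\frac{\zeta^2\log\zeta}L+O\bigl(m^{-1/3}|\zeta|^2\bigr),
 \qquad|\zeta|\le3M .
\end{equation}
In this range, $H(\zeta)=\zeta^2/2+o(1)$, and Taylor's formula gives
\begin{equation}\label{taylor}
 e^{H(\zeta)}=e^{\zeta^2/2}\biggl(\sum_{j=0}^{J-1}
 \frac{(-\zeta^2\log\zeta)^j}{j!\,L^j}
 +O\bigl(L^{-J}|\zeta|^2(1+|\zeta|)^{3J}\bigr)\biggr).
\end{equation}
We compare \eqref{start} with $\sum_{j<J}L^{-j}g_j(x)$, written as in
\eqref{gj2}, on each part of $\Gamma$.

\step{Step 1: The remainder on the vertical line}
By Lemma \ref{Lline}(ii), on the vertical line we may replace the integrand in
\eqref{start} by $e^{h(\zeta)}\mathbf1\{|\eta|\le\delta\gs\}$, at the cost of an
error $O(m\gs\rho^ke^{-mx_0/\gs})$. If $\kappa\ge1/2$, this error is $O(e^{-cm})$.
Otherwise $x_0=M$, and it is $O(e^{-m^{1/3}})$. In both cases it is negligible.

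\step{Step 2: The part $|\eta|>2M$}
Let $\theta:=\eta/\gs$ and $2M/\gs<|\theta|\le\delta$. Then
$|\Re t|\le|\theta|/2$, so
$\Re(t^2\log t)\ge\frac34\theta^2\log(1/|\theta|)-C\theta^2$. If $\delta$ has been
chosen small enough, \eqref{Lexp} yields
\[
 \Re h(\zeta)\le-xx_0-ck\theta^2\log(1/|\theta|).
\]
If $\kappa<1/2$, the contribution is thus $O(m\gs e^{-xM})$. If $\kappa\ge1/2$,
the last term is at most $-c\eta^2$ for $|\theta|\le m^{-1/4}$, and at most
$-c\sqrt m$ for larger $|\theta|$. The contribution is then
$O(e^{-xx_0-cM^2})$. Both bounds are negligible. The part $|\eta|>2M$ of
\eqref{gj2} is also negligible, since on the vertical line
\begin{equation}\label{gauss}
 |e^{x\zeta+\zeta^2/2}|\le e^{-xx_0/2-\eta^2/2}.
\end{equation}

\step{Step 3: The vertical part $|\eta|\le2M$}
If $|x|>M$, then \eqref{H} gives
\[
 \Re h(\zeta)\le-|x|M+\kappa M^2/2+o(1)\le-|x|M/3,
\]
because $\kappa\le1+|x|\gs/m$. The contribution is
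$O(\kappa^{-1}Me^{-|x|M/3})$. This is negligible both when $\kappa\ge1/2$ and when
$x>m/(2\gs)$. By \eqref{gauss}, so is the corresponding part of \eqref{gj2}.

If $|x|\le M$, then $x_0=x$ and $\kappa=1+O(m^{-2/5})$, so
$\kappa^{-1}e^h=e^{x\zeta+H}(1+O(m^{-1/3}))$. By \eqref{taylor} and
\eqref{gauss}, the two integrals differ by
$O(L^{-J}(1+|x|)^{3J+2}e^{-x^2/2})$, which is negligible.

\step{Step 4: The main term on the loop}
Let $x>0$, so that $\kappa<1$, and write $\zeta=-\xi\pm\ii0$ with
$0\le\xi\le x_0$. The power series of the exponential function gives
\[
 \kappa^{-1}e^{\kappa H}=(\kappa^{-1}-1)+e^H+O\bigl((1-\kappa)|H|^2e^{|H|}\bigr).
\]
Multiply by $e^{x\zeta}$ and integrate over $\Gamma_0$. The first term is then an
entire function and contributes $0$. By \eqref{H}, $e^{|H|}=O(e^{\xi^2/2})$ and
$|H|^2=O(\xi^3(1+\xi))$. So by \eqref{basic}, the last term contributes
$O\bigl((x\gs/m)(1+x)^{-4}\bigr)$, which is negligible. The error term in
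\eqref{taylor} is negligible by \eqref{basic} as well. Hence the integrals over
$\Gamma_0$ agree up to a negligible error, apart from the contribution of $R_k$.

\step{Step 5: The remainder on the loop}
It remains to show that $R_k$ contributes $(\lambda_k-1)g_1(x)/L$, up to a
negligible error. If $k>L^2$, both quantities are negligible by Lemma
\ref{Llocal}. If $3\le k\le L^2$, then $x_0=M$, and by \eqref{loop} and
\eqref{jump} the contribution is
\[
 -\frac\gs{\pi\kappa}\int_0^{M/\gs}\Im R_k(-s+\ii0)\,e^{-ms}\dd s
 =\frac{4\gs(\lambda_k-1)}{m^2}+O\Bigl(\frac{\gs L^3}{m^3}\Bigr).
\]
Here $x=(m/\gs)(1+O(L^2/m))$, so Lemma \ref{Lg} gives
$g_1(x)/L=4\gs m^{-2}(1+O(L^2/m))$. All these errors are $O(m^{-2})$. This proves
\eqref{exp}.

\smallskip
Finally, the $\lambda_k$ are bounded above and away from $0$. For large $x$ we
have $g_1(x)\ge x^{-3}$, and for bounded $x$ the term $\varphi(x)$ dominates.
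Therefore
\begin{equation}\label{lower}
 \varphi(x)+\frac{\lambda_kg_1(x)}L\ge\frac c{L(1+x)^3},\qquad x\ge0 .
\end{equation}
Together with Lemma \ref{Lg}, this proves the statement on the relative error.
\end{proof}

Theorem \ref{Tmain}(ii) is the case $J=2$. To obtain \eqref{simple}, replace
$g_1(x)$ by $2(1+x)^{-3}$ in \eqref{left}. For $x\le\sqrt{\log L}$, both versions
of the second term are $o(\varphi(x))$. For larger $x$, their ratio tends to $1$
by Lemma \ref{Lg}.

\section{The upper tail}\label{Supper}

By \eqref{Lell}, \eqref{der} and Lemma \ref{Lconv}, $\gL'$ decreases strictly from
$1/\ga$ to $2$ on $(0,\infty)$. Thus, for $\ga<\beta<\frac12$, the supremum in
\eqref{I} is attained at the unique $t=t(\beta)$ with $\gL'(t)=1/\beta$. This is
an increasing analytic function of $\beta$, and differentiation gives
\begin{equation}\label{I2}
 I'(\beta)=\gL(t(\beta)),\qquad I''(\beta)=\frac1{\beta^3V(t(\beta))}.
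\end{equation}
By \eqref{der}, $\beta-\ga\sim4\ga t\log(1/t)$ as $t\to0$. In particular,
\begin{equation}\label{tstar}
 c/\gs\le t(\ga+\gs/m)\le C/\gs .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tmain}\textup{(iii)}]
Let $\beta:=k/m$, $d:=m-2k$, $t:=t(\beta)$, $r:=e^{-t}$ and $t_*:=t(\beta_*)$.
Take $t_0=t$ in \eqref{cauchy}. By Lemma \ref{Lline}(i),
\[
 \PP(X_n=k)=\beta^{-1}e^{-mI(\beta)}\bigl(Q+O(\rho^k)\bigr),\qquad
 Q:=\frac1{2\pi}\int_{-\theta_t}^{\theta_t}e^{-k\Delta(\theta)}\dd\theta .
\]
We claim that
\begin{equation}\label{Q}
 Q=\frac{\omega_d}{\sqrt{2\pi kV(t_*)}}\bigl(1+O(1/L)\bigr).
\end{equation}
Since $V(t_*)=O(L)$ by \eqref{tstar} and Lemma \ref{Lline}(iii), the claim implies
$Q\ge c/\gs$, so the term $O(\rho^k)$ may be absorbed. Then \eqref{right} follows
from \eqref{I2} and $\beta_*/\beta=1+O(\gs/m)$.

We prove \eqref{Q} in three cases. We use that
\begin{equation}\label{lip}
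 |e^{-z_1}-e^{-z_2}|\le|z_1-z_2|\,e^{-\min(\Re z_1,\Re z_2)}.
\end{equation}

\step{Case 1: $t\le m^{-1/4}$}
By Lemma \ref{Lline}(iii), the part $|\theta|>m^{-1/4}$ contributes
$O(e^{-c\sqrt m})$ to $Q$. Let $|\theta|\le m^{-1/4}$ and
$\tau:=\max(t,|\theta|)$. For $0\le s\le1$ we have
$s\tau\le|t+\ii s\theta|\le2\tau$, so \eqref{der} and \eqref{Delta} give
\[
 \Delta(\theta)=\frac2\ga\theta^2\bigl(\log(1/\tau)+O(1)\bigr).
\]
Put $\eta:=\gs\theta$, $\kappa:=k/(\ga m)$ and $N:=-\log\max(t,1/\gs)$. Both $N$
and $\log(1/\tau)$ are at least $\frac14\log m$, and they differ by at most
$\bigl|\log|\eta|\bigr|$. Also $N\le L$ and $1\le\kappa\le C$. Consequently
$\Re k\Delta(\theta)\ge c\eta^2$, and
\[
 k\Delta(\theta)=\frac{\kappa N}L\eta^2
 +O\Bigl(\frac{\eta^2(1+|\log|\eta||)}L\Bigr).
\]
By \eqref{lip}, it follows that $Q=(8\pi\kappa mN)^{-1/2}(1+O(1/L))$. On the other
hand, \eqref{tstar} gives $\log(1/t_*)=N+O(1)$, so $kV(t_*)=4\kappa m(N+O(1))$ by
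\eqref{der}. Since $d\ge cm$, we have $\omega_d=1+O(1/m)$, and \eqref{Q} follows.

\step{Case 2: $t>m^{-1/4}$ and $r\ge m^{-1/2}$}
Now $t_*=t$. By Lemma \ref{Lline}(iii) and \eqref{lip},
\[
 \bigl|e^{-k\Delta(\theta)}-e^{-kV(t)\theta^2/2}\bigr|
 \le Ckr(1+1/t)|\theta|^3e^{-ckr\theta^2}.
\]
Since $\theta_t\ge\delta$ and $kr\ge c\sqrt m$, integration gives
\[
 Q=\frac1{\sqrt{2\pi kV(t)}}+O\Bigl(\frac{1+1/t}{kr}\Bigr).
\]
As $V(t)=O(rL)$, the relative error is
$O\bigl((1+1/t)\sqrt{L/(kr)}\bigr)=O(m^{-1/5})$; to see this, consider $t\le1$ and
$t>1$ separately. Moreover,
\[
 d=k(\gL'(t)-2)=k\int_t^\infty V(s)\dd s\ge ckr\ge c\sqrt m,
\]
so $\omega_d=1+O(m^{-1/2})$. This proves \eqref{Q}.

\step{Case 3: $r<m^{-1/2}$}
Here $t_*=t$ and $\theta_t=\pi$. By \eqref{Lell}, $d=kr\ell'(r)$ and
$kV(t)=d(1+O(r))$. By \eqref{poi},
$k\Delta(\theta)=d(1-e^{-\ii\theta}-\ii\theta)+O(dr\theta^2)$. Using \eqref{lip}
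and $1-\cos\theta\ge c\theta^2$, we obtain
\[
 Q=\frac1{2\pi}\int_{-\pi}^\pi e^{-d(1-e^{-\ii\theta}-\ii\theta)}\dd\theta
 +O\Bigl(\frac r{\sqrt d}\Bigr)
 =\frac{e^{-d}d^d}{d!}\bigl(1+O(r)\bigr).
\]
This is \eqref{Q}, by the definition of $\omega_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}\textup{(iv)}]
If $m=2k$, then \eqref{logw} and \eqref{Tk} give $\PP(X_n=k)=2T_k(0)$. The product
formula for $D(0,v)=\cos\sqrt v$ yields
$T_k(0)=(2/\pi)^m\sum_{j\ge1}(2j-1)^{-m}$.
\end{proof}

\section{Asymptotic normality}\label{Srate}

Let $Y_n:=(\ga m-X_n)/(\ga\gs)$. It takes the values $x_k$, which have spacing
$1/(\ga\gs)$. Note that
\begin{equation}\label{lamsum}
 \sum_{k\ge3}\frac{|\lambda_k-1|}{\gs L(1+|x_k|)^3}=O(m^{-2}),
\end{equation}
because $\lambda_k-1=O(\rho^k)$ and $x_k\ge m/(2\gs)$ for $k\le\ga m/2$.

\begin{proof}[Proof of Theorem \ref{Trate}]
Sum \eqref{exp} with $J=2$ over $k$. By \eqref{lamsum}, we may replace $\lambda_k$
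by $1$. The values $k\le2$ and $k>m/2$ contribute $O(L/m)$ to both sides, by
Theorem \ref{Tmain}(i) and Lemma \ref{Lg}. Since $\varphi'$ and $g_1'$ are
integrable, the Riemann sums differ from the integrals by $O(1/\gs)$. Hence,
uniformly in $y$,
\begin{equation}\label{cdf}
 \PP(Y_n\le y)=\Phi(y)+\frac{G(y)}L+O(L^{-2}).
\end{equation}
The suprema in \eqref{rate1} and \eqref{rate2} do not change if we reverse the
sign of the normalized variable. By Theorem \ref{Told},
\[
 -\frac{X_n-\E X_n}{\sqrt{2\ga^2n\log n}}=(1+\varepsilon_n)Y_n+O(n^{-1/2}),
 \qquad\varepsilon_n=\frac{\log\log n+O(1)}{2\log n}.
\]
By \eqref{cdf}, the distribution function of this variable is
$\Phi(y)-\varepsilon_ny\varphi(y)+O(1/L)$. Since
$\max_y|y\varphi(y)|=(2\pi e)^{-1/2}$, this proves \eqref{rate1}.

The left-hand side of \eqref{rate2} is the infimum, over real $a_0$ and $a_1>-1$,
of
\[
 \sup_y\bigl|\PP(Y_n\le y)-\Phi(a_0+(1+a_1)y)\bigr|.
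\]
By \eqref{cdf}, this infimum is $O(1/L)$. Taking $y=0$ and $y=1$, we see that it
suffices to consider $a_0,a_1=O(1/L)$. For these,
\[
 \Phi(a_0+(1+a_1)y)=\Phi(y)+(a_0+a_1y)\varphi(y)+O(L^{-2})
\]
uniformly in $y$, so the infimum is $c_*/L+O(L^{-2})$. Here $c_*$ is the distance,
in the supremum norm, from $G$ to a two-dimensional space. It is attained, and it
is positive because $G'(x)\sim2x^{-3}$ as $x\to+\infty$, while the derivatives of
the functions in that space decay exponentially.
\end{proof}

\section{Tails and moments}\label{Smom}

\begin{proof}[Proof of Theorem \ref{Tmom}]
(i). Denote the right-hand side of \eqref{tail} by $B$. Since $x\le m/\gs$, we
have $B\ge(2+o(1))/m$. For $k\le2$, we have $B\sim2/m$, and the result follows
from Theorem \ref{Tmain}(i).

Let $k\ge3$, and write \eqref{simple} as
\[
 \PP(X_n=i)\sim\frac1{\ga\gs}\Bigl(\varphi(x_i)+\frac{2\lambda_i}{L(1+x_i)^3}\Bigr).
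\]
Sum over $3\le i\le k$. By \eqref{lamsum}, we may replace $\lambda_i$ by $1$. Both
terms are then monotone in $i$, so the sum differs from the corresponding integral
by $O(\gs^{-1}(1+x)^{-3})=o(B)$. Therefore
\[
 \PP(3\le X_n\le k)=\Phi(-x)-\Phi(-x_3)+\frac1{L(1+x)^2}-\frac1{L(1+x_3)^2}+o(B).
\]
Now $\Phi(-x_3)=o(1/m)$, while $L^{-1}(1+x_3)^{-2}\sim2/m\sim\PP(X_n\le2)$. Adding
$\PP(X_n\le2)$, we obtain \eqref{tail}.

(ii). All estimates below are uniform for $p$ in the given compact set. Put
$K:=\int_1^{m/\gs}y^{p-3}\dd y$, and consider
$\E|Y_n|^p=\sum_k|x_k|^p\PP(X_n=k)$. The term $k=1$ is asymptotic to
$2(m/\gs)^p/m$, and the term $k=2$ is of smaller order. For $k\ge3$, use
\eqref{exp} with $J=2$. By \eqref{lamsum}, replacing $\lambda_k$ by $1$ changes
the sum by $O((m/\gs)^pm^{-2})$. The term $\varphi$ contributes $\E|Z|^p+o(1)$,
and the error term contributes $O((1+K)/L^2)$.

For the term $g_1/L$, split the sum at $x_k=y_0$, where $y_0$ is a large constant.
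By Lemma \ref{Lg}, the part $x_k\le y_0$ is $O_{y_0}(1/L)$, and the remaining part
is $(2+O(y_0^{-2})+o(1))K/L+O_{y_0}(1/L)$. Letting $n\to\infty$ and then
$y_0\to\infty$, we conclude that
\[
 \E|Y_n|^p\sim\E|Z|^p+\frac{2K}L+\frac2m\Bigl(\frac m\gs\Bigr)^p .
\]
Multiplying by $(\ga\gs)^p$ gives \eqref{mom} with $\ga m$ in place of $\E X_n$.
These two centres differ by $O(1)$. So we may change the centre, by Minkowski's
inequality for $p\ge1$ and by the subadditivity of $y\mapsto|y|^p$ for $p<1$.
\end{proof}

\section{Proof of Lemma \ref{Llocal}}\label{Slocal}

The idea is to treat $t$ and $\tau=t\log t$ as independent variables. We write
$O_j$ for an analytic function whose Taylor series in $(t,\tau)$ has only terms of
total degree at least $j$. Put $y:=1-e^{-t}$ and
\[
 Y(t,\tau):=\frac yt\,\tau+y\log\frac yt=\tau-\tfrac12t\tau-\tfrac12t^2+O_3,
\]
so that $y\log y=Y(t,t\log t)$ for small $t$ off the negative axis. By Lemma
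\ref{Lfrob}, $w(e^{-t},u)=\cW(t,t\log t,u)$, where
\[
 \cW(t,\tau,u):=a(u)\,y\chi_1+b(u)\bigl(\chi_2-2u\chi_1Y\bigr).
\]
This function is analytic for $|t|<1$ and all $\tau,u$, and is real for real
arguments. We have $\cW(t,\tau,0)=1$ and $\cW(0,\tau,u)=b(u)(1-2u\tau)$.

By Lemma \ref{Lzero}, there is $R>1$ such that the simple zero $u=1$ is the only
zero of $b$ in $|u|\le R$. Let $\rho:=1/R$.

\step{Step 1: The constants}
Let $\mu(u):=a(u)/b(u)=\sum_{k\ge0}\mu_ku^k$. By \eqref{logw} and \eqref{frob},
as $y\downarrow0$ and uniformly for small $|u|$,
\[
 A(1-y,u)=\mu(u)-2u\log y-2u+O(y\log^2y).
\]
Compare coefficients of $u^k$. We have $\mu_0=0$. Since
$[u]A(z,u)=-2\log(1-z)-z$, we get $\mu_1=1$. For $k\ge2$, monotone convergence
gives $\mu_k=\sum_j\PP(X_j=k)$, which is positive because $\PP(X_{2k-1}=k)>0$.
Thus $\lambda_k=\ga\mu_{k-1}\in(0,\infty)$ for $k\ge3$.

By the values of $a(1)$ and $b'(1)$, the function $\mu(u)-1/(\ga(1-u))$ is
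analytic in a neighbourhood of $|u|\le R$. Hence $\lambda_k=1+O(\rho^k)$, and the
value of this function at $u=1$ is
\begin{equation}\label{mustar}
 \mu^*:=\sum_{k\ge0}\Bigl(\mu_k-\frac1\ga\Bigr)
 =1-\frac2\ga+\frac1\ga\sum_{k\ge3}(\lambda_k-1).
\end{equation}

\step{Step 2: The zero}
For $(t,\tau)$ in a small closed polydisc around the origin, $\cW(t,\tau,\cdot)$
has exactly one zero $\cU(t,\tau)$ in $|u|\le R$, and it is not on the boundary.
The function $\cU$ is analytic and has real Taylor coefficients. Since
$\cU(0,\tau)=1$, the difference $\cU-1$ is divisible by $t$. At $u=\cU$, the
equation $\cW=0$ reads
\[
 -\frac{b(u)}{a(u)}=\frac{y\chi_1}{\chi_2-2u\chi_1Y}
 =t\bigl(1-\tfrac32t+2\tau+O_2\bigr).
\]
The left-hand side is $\ga(u-1)+\ga^2\mu^*(u-1)^2+O((u-1)^3)$. Solving for $\cU$
and taking logarithms, we obtain
\begin{equation}\label{logU}
 \log\cU=\frac t\ga\Bigl(1+2\tau-\Bigl(\frac32+\mu^*+\frac1{2\ga}\Bigr)t+O_2\Bigr).
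\end{equation}
By \eqref{mustar} and \eqref{gamma}, $\frac32+\mu^*+\frac1{2\ga}=\gamma$. For
small $t$ with $\Re t\ge0$, $\cU(t,t\log t)$ is the zero of $w(e^{-t},\cdot)$ of
least modulus, so it equals $e^{\gL(t)}$. Thus $\gL(t)=\log\cU(t,t\log t)$ gives
the required continuation, and \eqref{logU} gives \eqref{Lexp}.

\step{Step 3: The remainder}
Define
\[
 \mathcal R_k(t,\tau):=-k[u^k]\log\cW(t,\tau,u)-\cU(t,\tau)^{-k},
\]
so that $R_k(t)=\mathcal R_k(t,t\log t)$. By \eqref{res}, $\mathcal R_k=O(\rho^k)$
uniformly on the polydisc. This proves \eqref{Rk}, and the stated analyticity and
continuity of $S_k$.

For $u$ near $0$, we have
\[
 \log\cW=\log b+\log\bigl(\chi_2+\chi_1(\mu y-2uY)\bigr).
\]
In the Taylor series of this function in $(t,\tau)$, the terms of degree at most
$2$ that contain $\tau$ are
\[
 -2u\tau-2u^2\tau^2+\bigl(u+2u^2+2u\mu(u)\bigr)t\tau .
\]
For $k\ge3$, applying $-k[u^k]$ leaves only $-2k\mu_{k-1}t\tau$. By \eqref{logU},
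the only such term in $\cU^{-k}$ is $-(2k/\ga)t\tau$. Cauchy's estimates on the
polydisc now give, in a smaller polydisc,
\[
 \mathcal R_k(t,\tau)=P_k(t)-\frac{2k}\ga(\lambda_k-1)\,t\tau
 +O\bigl(\rho^k(|t|+|\tau|)^3\bigr),
\]
where $P_k$ is a real polynomial of degree at most $2$. On the upper side of the
slit, $t=-s$ and $\tau=-s(\log s+\ii\pi)$, so $\Im(t\tau)=\pi s^2$. Taking
imaginary parts, we obtain \eqref{jump}. \qed

\end{document}
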